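# A direct proof of the structure theorem for projections in $L^1(G)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alaghmandan, Ghandehari, Spronk and Taylor described the projections in $L^1(G)$, for $G$ unimodular, that lie in the coefficient space of finitely many irreducible representations. We give a short proof of their theorem by computing $p*f*p$ in two ways. Beyond the standard description of coefficient spaces, it uses only Schur's lemma and the bicommutant theorem. We also reprove their theorem on finitely supported projections, without Plancherel theory and without the type I hypothesis.

## 1. Introduction

Let $G$ be a unimodular locally compact group and write $L^1=L^1(G)$. Representations are unitary and strongly continuous, $\bar\pi$ is the conjugate of $\pi$, and inner products are linear in the first variable.

A *projection* is an element $p=p*p=p^*$ of $L^1$. Its *support* is
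$$S(p)=\{\pi\in\widehat G:\pi(p)\neq0\}.$$
A nonzero projection $q$ is *strongly minimal* if $L^1*q$ is a minimal left ideal, or equivalently if $q*L^1*q=\mathbb Cq$. We will verify both forms. An irreducible representation $\pi$ is *integrable* if $\langle\pi(\cdot)\xi,\xi\rangle\in L^1$ for some $\xi\ne0$.

The *coefficient space* $A_\sigma$ of a representation $\sigma$ is the closed span of its matrix coefficients in the Fourier–Stieltjes algebra $B(G)=C^*(G)^*$. Equivalently, by Arsac [3], it consists of the functions
$$\sum_{k=1}^\infty\langle\sigma(\cdot)\xi_k,\eta_k\rangle\qquad\text{with}\qquad\sum_{k=1}^\infty\|\xi_k\|\,\|\eta_k\|<\infty. \tag{1}$$

The following is the main theorem of [2, §3], together with the explicit formulas that follow from its proof there.

**Theorem 1.** *Let $G$ be a unimodular locally compact group, let $\pi_1,\dots,\pi_n$ be pairwise inequivalent irreducible representations, and put $\sigma=\bigoplus_i\pi_i$. Let $p\in L^1\cap A_\sigma$ be a projection that lies in no $A_{\sigma'}$ with $\sigma'$ a proper (possibly zero) subrepresentation of $\sigma$. Then:*

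- (i) *$p=\sum_{i=1}^np_i$, where each $p_i$ is a projection in $L^1\cap A_{\pi_i}$ and $p_i*p_{i'}=0$ for $i\ne i'$;*
- (ii) *$p_i=\sum_{j=1}^{r_i}p_{ij}$ with $r_i<\infty$, where each $p_{ij}$ is a strongly minimal projection and $p_{ij}*p_{ij'}=0$ for $j\ne j'$;*
- (iii) *each $\pi_i$ is integrable;*
- (iv) *$S(p)=\{\bar\pi_1,\dots,\bar\pi_n\}$.*

*Moreover, $p_{ij}=d_i\langle\pi_i(\cdot)\xi_{ij},\xi_{ij}\rangle$ with $d_i>0$ and $\xi_{i1},\dots,\xi_{ir_i}$ orthonormal, and $p*L^1*p\cong\bigoplus_iM_{r_i}(\mathbb C)$ as a $*$-algebra.*

### Previous work

Barnes [4] and Valette [10] showed that a strongly minimal projection is a coefficient of an integrable representation and has one-point support. Kaniuth and Taylor [7] described all projections for connected nilpotent groups.

The only earlier proof of Theorem 1 that I know is the original one in [2]. It has five stages.

1. Idempotents of $L^1$ lie in the Fourier algebra. By Arsac's results on intersections of coefficient spaces, each $\pi_i$ is therefore square-integrable.
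2. The orthogonality relations make $A_\sigma$ a Banach algebra under convolution, isomorphic to an algebra of trace-class operators.
3. Hence $p*L^1*p$ is finite-dimensional, and Wedderburn's theorem splits it into matrix blocks.
4. Barnes's theorem and two further arguments match these blocks with the $\pi_i$.
5. A lemma of Valette gives the support.

The authors remark that they know no direct argument, even for a projection that is a sum of coefficients of two inequivalent irreducible representations.

### What is new

Section 2 gives a direct proof of Theorem 1 in full generality. From [2] and [3] I keep the use of trace-class operators, and from [2] the plan of decomposing $p$ inside $p*L^1*p$.

The new point is that the associative law $(p*f)*p=p*(f*p)$ already forces each $\bar\pi_i(p)$ to have finite rank. The representation $\bar\sigma$ itself then identifies $p*L^1*p$ with a sum of matrix algebras, so there are no blocks to match. The support follows by counting dimensions. The proof does not use the Fourier algebra, the theory of square-integrable representations, the orthogonality relations, Wedderburn's theorem, or the results of Barnes and Valette.

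Section 3 strengthens the principal application in [2]. Let $\widehat G_r$ denote the reduced dual.

**Theorem 2.** *Let $G$ be unimodular and $\sigma$-compact, and let $p\in L^1$ be a nonzero projection such that $F=S(p)\cap\widehat G_r$ is finite. Then $S(p)=F$, and $p$ satisfies the hypotheses of Theorem 1, the $\pi_i$ being the conjugates of the members of $F$.*

In [2, Theorem 4.3] this is proved for second countable type I unimodular groups, using the Plancherel theorem and direct integrals.

## 2. Proof of Theorem 1

### Setup

Let $\rho_i=\bar\pi_i$ act on $H_i$, and put $\rho=\bigoplus_i\rho_i$. Let $M=\bigoplus_i\mathcal B(H_i)$ be the algebra of block-diagonal operators. The nondegenerate $*$-algebra $\rho(L^1)$ has the same commutant as $\rho(G)$, namely $\bigoplus_i\mathbb C1_{H_i}$ by Schur's lemma. So the bicommutant theorem gives:
$$\rho(L^1)\text{ is ultraweakly dense in }M. \tag{2}$$

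For a trace-class operator $T\in M$, define the bounded continuous function
$$c(T)(x)=\operatorname{Tr}(\rho(x)^*T).$$
The rank-one operator $\langle\,\cdot\,,\bar\xi\rangle\bar\eta$ on $H_i$ gives the coefficient $\langle\pi_i(\cdot)\xi,\eta\rangle$. By (1), the range of $c$ is therefore $A_\sigma$.

For $f\in L^1$ we have
$$f*c(T)=c(\rho(f)T),\qquad c(T)*f=c(T\rho(f)). \tag{3}$$
To see this, substitute $u=c(T)$ in the formulas
$$(f*u)(x)=\int f(y)u(y^{-1}x)\,dy,\qquad (u*f)(x)=\int u(xy^{-1})f(y)\,dy,$$
the second of which uses unimodularity.

The map $c$ is injective. Indeed, if $c(T)=0$ almost everywhere, then $\operatorname{Tr}(\rho(f)T)=(f*c(T))(e)=0$ for all $f\in L^1$, and (2) gives $\operatorname{Tr}(T^*T)=0$.

Now write
$$p=c(T),\qquad T=\bigoplus_iT_i,\qquad P=\rho(p)=\bigoplus_iP_i.$$
The hypothesis on subrepresentations implies that every $T_i$ is nonzero. Since $p=p*p$, (3) gives $T=PT$. So every $P_i$ is nonzero too.

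### Step 1. Each $P_i$ has finite rank

For $f\in L^1$, (3) gives
$$c(P\rho(f)T)=(p*f)*p=p*(f*p)=c(T\rho(f)P).$$
By injectivity of $c$ and (2),
$$P_iXT_i=T_iXP_i\qquad\text{for all }X\in\mathcal B(H_i).$$
Fix a unit vector $\eta\in P_iH_i$. Given $\zeta\in H_i$, take $X=\langle\,\cdot\,,\eta\rangle\zeta$ and apply both sides to $\eta$. The result is $\langle T_i\eta,\eta\rangle P_i\zeta=T_i\zeta$. Thus
$$T_i=d_iP_i\qquad\text{for a scalar }d_i\ne0. \tag{4}$$
Since $T_i$ is trace class, $P_i$ has finite rank $r_i\geq1$.

### Step 2. The algebra $\mathcal A=p*L^1*p$

By (2), $\rho(\mathcal A)=P\rho(L^1)P$ is dense in $PMP=\bigoplus_i\mathcal B(P_iH_i)$. The latter is finite-dimensional, so $\rho(\mathcal A)=PMP$. Also, by (3),
$$g=g*p=c(\rho(g)T)\qquad\text{for all }g\in L^1*p, \tag{5}$$
so $\rho$ is injective on $L^1*p\supseteq\mathcal A$. Hence
$$\rho:\mathcal A\longrightarrow\bigoplus_i\mathcal B(P_iH_i)\quad\text{is a $*$-isomorphism.} \tag{6}$$

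### Step 3. The decomposition

Choose an orthonormal basis $\bar\xi_{i1},\dots,\bar\xi_{ir_i}$ of $P_iH_i$. Let $E_{ij}$ be the orthogonal projection onto $\mathbb C\bar\xi_{ij}$, and let $p_{ij}\in\mathcal A$ be its preimage under (6). The $p_{ij}$ are nonzero, pairwise orthogonal projections in $L^1$ with sum $p$. By (4) and (5),
$$p_{ij}=c(E_{ij}T)=d_i\langle\pi_i(\cdot)\xi_{ij},\xi_{ij}\rangle .$$
This proves (iii), and it proves (i) with $p_i=\sum_jp_{ij}$. Evaluating $p_{ij}=p_{ij}*p_{ij}^*$ at $e$ gives $d_i=\int|p_{ij}|^2>0$.

Let $q=p_{ij}$. Since $E_{ij}$ has rank one, (6) gives
$$q*L^1*q=q*\mathcal A*q=\mathbb Cq.$$
If $0\neq g\in L^1*q$, then $\rho(g)\ne0$ by (5), so $g^**g$ is a nonzero multiple of $q$. Thus $g$ generates the left ideal $L^1*q$, which is therefore minimal. This proves (ii).

### Step 4. The support

Each $\rho_i$ lies in $S(p)$, because $P_i\neq0$. Let $\tau$ be irreducible and inequivalent to all the $\rho_i$. By (2), applied to the family $\rho_1,\dots,\rho_n,\tau$, the finite-dimensional space $(\rho\oplus\tau)(\mathcal A)$ is dense in, and hence equal to,
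$$PMP\ \oplus\ \tau(p)\mathcal B(H_\tau)\tau(p).$$
But $\dim\mathcal A=\dim PMP$ by (6). So the second summand is zero, that is, $\tau(p)=0$. This proves (iv) and completes the proof. $\square$

**Remark.** Steps 1, 2 and 4 use $p=p^*$ only to make (6) a $*$-isomorphism. So (4), (iv) and the algebra isomorphism $p*L^1*p\cong\bigoplus_iM_{r_i}(\mathbb C)$ also hold when "projection" is replaced by "idempotent" in the hypothesis.

## 3. Projections of finite support

Theorem 2 needs one more standard tool. The Choquet–Bishop–de Leeuw theorem [8, §4] says that every point of a compact convex set in a locally convex space is the barycentre of a probability measure concentrated on the extreme points. The measure is defined on the $\sigma$-algebra generated by the Baire sets and the set of extreme points.

Apply this to the positive functionals of norm at most one on a $C^*$-algebra. The extreme points are $0$ and the pure states [5, 2.5.5]. Dominated convergence then gives the following form of Rainwater's theorem [9].

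> **(R)** If $(b_k)$ is a bounded sequence in a $C^*$-algebra and $\varphi(b_k)\to0$ for every pure state $\varphi$, then $\omega(b_k)\to0$ for every positive functional $\omega$.

The argument below adapts the familiar fact that positive functionals on a separable $C^*$-algebra with countable spectrum are atomic; compare [1, 6].

**Proof of Theorem 2.**

*First, $p\in L^2(G)$.* This is a known Neumann series argument (see [2, Proposition 3.1] and the reference given there), which we include. Choose $u\in C_c(G)$ with $\|p-u\|_1<\|p\|_1^{-2}$. Then $v=p-p*u*p=p*(p-u)*p$ has norm less than $1$, and
$$p=\Big(p+\sum_{k\ge1}v^{*k}\Big)*(p*u*p).$$
As $G$ is unimodular, convolution by an $L^1$ function on either side preserves $L^2(G)$. Hence $p\in L^2(G)$.

*Next, we regard $\bar p$ as a functional.* Let $\lambda$ be the left regular representation and let $\mathfrak A=C_r^*(G)$. The dual $\mathfrak A^*$ is isometrically a closed subspace of $B(G)$, a function $w$ acting by $\lambda(f)\mapsto\int fw$. The positive functional
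$$\omega(a)=\langle ap,p\rangle_{L^2(G)}\qquad(a\in\mathfrak A)$$
satisfies $\omega(a\lambda(p))=\omega(a)$. It corresponds to the function $\langle\lambda(\cdot)p,p\rangle=\overline{p*p^*}=\bar p$.

Let $\rho$ be the direct sum of the members of $F$, with $A_\rho=\{0\}$ if $F$ is empty. Since $F\subseteq\widehat G_r$, the space $A_\rho$ is a closed subspace of $\mathfrak A^*$. The Hilbert space of an irreducible representation is the closed span of one orbit, and that orbit is a $\sigma$-compact metric space. So $\rho$ acts on a separable Hilbert space, and $A_\rho$ is separable.

*We claim that $\omega\in A_\rho$.* Suppose not. By the Hahn–Banach theorem, some $z\in\mathfrak A^{**}$ vanishes on $A_\rho$ and has $z(\omega)=1$. Let $(\nu_m)$ be a dense sequence in $A_\rho$. By Goldstine's theorem there are $a_k\in\mathfrak A$ with
$$\|a_k\|\le\|z\|,\qquad|\omega(a_k)-1|<1/k,\qquad|\nu_m(a_k)|<1/k\quad(m\le k).$$
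Then $\nu(a_k)\to0$ for every $\nu\in A_\rho$.

Put $b_k=a_k\lambda(p)$. A pure state of $\mathfrak A$ has the form $\varphi=\langle\tau(\cdot)\zeta,\zeta\rangle$ with $\tau\in\widehat G_r$, and
$$\varphi(b_k)=\langle\tau(a_k)\tau(p)\zeta,\zeta\rangle .$$
If $\tau\notin F$, this is zero because $\tau(p)=0$. If $\tau\in F$, it equals $\nu(a_k)$ for a fixed $\nu\in A_\rho$, so it tends to zero. By (R), $\omega(b_k)\to0$. But $\omega(b_k)=\omega(a_k)\to1$. This contradiction proves the claim.

Thus $\bar p\in A_\rho$, that is, $p\in A_{\bar\rho}$. Choose a subset $F'\subseteq F$ that is minimal subject to $p\in A_\sigma$ for $\sigma=\bigoplus_{\tau\in F'}\bar\tau$. By Schur's lemma, the subrepresentations of $\sigma$ are its partial sums. So Theorem 1 applies and gives $S(p)=F'$. Since $F'\subseteq F\subseteq S(p)$, the three sets coincide. $\square$

**Corollary 3.** *Let $G$ be unimodular and $\sigma$-compact, and suppose that every compact open subset of $\widehat G$ meets $\widehat G_r$ in a finite set. Then every nonzero projection in $L^1(G)$ satisfies (i)–(iv) for suitable pairwise inequivalent $\pi_1,\dots,\pi_n\in\widehat G$.*

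**Proof.** The set
$$S(p)=\{\pi:\|\pi(p)\|>0\}=\{\pi:\|\pi(p)\|\ge1\}$$
is open and compact by [5, 3.3.2 and 3.3.7]. Apply Theorems 2 and 1. $\square$

This contains [2, Corollary 4.4], which also assumes that $G$ is second countable and of type I, and that the compact open subsets of $\widehat G$ lie inside $\widehat G_r$.

## 4. Unimodularity cannot be dropped

The key identity of Step 1 rests on the second formula in (3), which requires unimodularity. The following example shows that Theorem 1 fails without it.

Let $\ell$ be a prime and let $G=\mathbb Q_\ell\rtimes\mathbb Q_\ell^\times$ be the affine group. Normalize Haar measures so that $\mathbb Z_\ell$ and the compact open subgroup $K=\mathbb Z_\ell\rtimes\mathbb Z_\ell^\times$ have measure one. Then $p=1_K$ is a projection. Let $\psi$ be a character of $\mathbb Q_\ell$ with kernel $\mathbb Z_\ell$, and define a representation on $L^2(\mathbb Q_\ell)$ by
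$$(\pi(b,a)\xi)(t)=|a|^{1/2}\psi(bt)\,\xi(at).$$
It is irreducible: an operator commuting with all $\pi(b,1)$ is a multiplication operator, and commuting with all $\pi(0,a)$ makes it scalar.

For $m\geq0$, let $\xi_m$ be the indicator function of $\ell^m\mathbb Z_\ell^\times$. Then $\sum_m\|\xi_m\|^2=1$ and
$$\sum_{m\ge0}\langle\pi(b,a)\xi_m,\xi_m\rangle=1_{\mathbb Z_\ell^\times}(a)\int_{\mathbb Z_\ell}\psi(bt)\,dt=1_K(b,a).$$
So $p\in L^1\cap A_\pi$. However, the trivial representation lies in $S(p)$, so (iv) fails. Also $\pi(p)$ fixes every $\xi_m$, so it has infinite rank. Since $q*L^1*q=\mathbb Cq$ forces $\pi(q)$ to have rank at most one, (ii) fails as well.
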